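# The optimal modulus of continuity for the $p$-Laplace Neumann problem with Morrey data in metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capogna, Gibara, Korte and Shanmugalingam proved that Morrey data of order $\lambda$ give $\lambda$-Hölder solutions of the Neumann problem, provided $\lambda$ is strictly below the Hölder exponent $\tau$ of $p$-harmonic functions. They left open whether solutions are $\tau$-Hölder when $\lambda\ge\tau$. We determine the optimal modulus of continuity in this whole range, for every $1<p<\infty$. The exponent $\tau$ is guaranteed exactly when $p=2$ and $\lambda>\tau$. For $p\ne2$ it can fail even for Lipschitz data, and the optimal modulus at $\lambda=\tau$ is $r^\tau\exp(A\sqrt{\log(1/r)})$.

## 1. Introduction

### Setting

Fix $1<p<\infty$, and put $p'=p/(p-1)$ and $\theta=\min\{1,p-1\}$. Let $(X,d,\mu)$ be a compact metric measure space with $\mu$ doubling, supporting a $p$-Poincaré inequality. Let $\nabla$ be a Cheeger gradient and let $R_0=\operatorname{diam}X/8$. We study
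$$\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,d\mu=\int\varphi\,d\sigma ,\tag{1}$$
where $\sigma$ is a signed Radon measure that does not charge sets of $p$-capacity zero. A solution in an open set $U$ is a function $u\in N^{1,p}(U)$ satisfying (1) for all $\varphi\in N_0^{1,p}(U)$.

The Neumann problem of the source paper [CGKS] is the case $U=X=\overline\Omega$, $d\sigma=f\,d\nu$. As there, $N^{1,p}(\Omega)$ is identified with $N^{1,p}(X)$, and the hypotheses are:

* **(H0)** $\Omega$ is a John domain.
* **(H1)** $(\overline\Omega,d,\mu)$ is doubling and supports a $p$-Poincaré inequality.
* **(H2)** $\partial\Omega$ is complete and uniformly perfect. It carries a measure $\nu$ with $\nu(B(\xi,r))\approx r^{-\Theta}\mu(B(\xi,r))$ for $\xi\in\partial\Omega$ and $r<2\operatorname{diam}\partial\Omega$, where $0<\Theta<p$.

For $\lambda>0$ put $\alpha=\lambda(p-1)-p$. The Morrey condition is
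$$|\sigma|(B(x,r))\le M^{p-1}r^{\alpha}\mu(B(x,r)),\qquad x\in X,\quad 0<r\le2\operatorname{diam}X.\tag{$M_\lambda$}$$
For $d\sigma=f\,d\nu$, this is the condition $f\in M^{1,-(\alpha+\Theta)}(\partial\Omega,\nu)$ of [CGKS]. It forces $f=0$ unless $\lambda\le(p-\Theta)/(p-1)$. So only $\lambda<p'$ matters for the Neumann problem.

By [KS, Theorem 5.2], there are $\tau\in(0,1]$ and $C_0$ such that
$$\operatorname*{osc}_{B(x,r)}v\le C_0(r/R)^\tau\operatorname*{osc}_{B(x,R)}v,\qquad 0<r\le R\le R_0,\tag{$D_\tau$}$$
for every $v$ that is $p$-harmonic in a ball $B(x,R)$ of $X$. This is the only property of $\tau$ used in the main theorem of [CGKS]. Here $\tau\in(0,1]$ is any exponent for which $(D_\tau)$ holds. The interesting case is the largest one.

### Previous results

The main theorem of [CGKS] says that $(M_\lambda)$ implies $u\in C^{0,\lambda}(\overline\Omega)$ if $0<\lambda<\tau$, with a converse for data of one sign. For $\lambda\ge\tau$ the authors obtain $C^{0,\tau-\varepsilon}$ for every $\varepsilon>0$. They remark that their proof does not give $C^{0,\tau}$.

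Earlier results below the threshold are due to Kilpeläinen and Zhong [KZ] in $\mathbb R^n$, to Ono for signed data (see [CGKS]), and to Mäkäläinen [M1] in metric spaces. The estimates for rough coefficients of Kuusi and Mingione [KM] and of Teixeira [T] also stay strictly below the homogeneous exponent. Euclidean gradient estimates need structure that is absent here.

I know of no later work settling the range $\lambda\geq\tau$. This account is from memory, as I could not search the literature.

### New results

For $0<s\le1$ and a parameter $A>0$, put $L=\log(e/s)$ and define $\omega(s)$ by the following table.

| | $\lambda<\tau$ (known) | $\lambda=\tau$ | $\lambda>\tau$ |
|---|---|---|---|
| $p=2$ | $s^\lambda$ | $s^\tau L$ | $s^\tau$ |
| $p\ne2$ | $s^\lambda$ | $s^\tau e^{A\sqrt L}$ | $s^\tau L^A$ |

Write
$$\|g\|_B=\Big(\frac1{\mu(B)}\int_B|g|^p\,d\mu\Big)^{1/p},\qquad E_w(x,r)=r\|\nabla w\|_{B(x,r)}.$$

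**Theorem 1 (regularity for all $\lambda$).** Assume $(D_\tau)$ and $(M_\lambda)$ with any $\lambda>0$. There are constants $A,C,c>0$, depending only on the structural constants and on $C_0,\tau,\lambda$, such that the following holds. Let $u$ solve (1) in $B(x_0,2R)$, where $R\le R_0$, and put $K=E_u(x_0,2R)+MR^\lambda$. Then for $x,y\in B(x_0,R)$,
$$E_u(x,r)\le CK\,\omega(r/R)\qquad(0<r\le R),$$
and the continuous representative of $u$ satisfies
$$|u(x)-u(y)|\le CK\,\omega(d(x,y)/R)\qquad(0<d(x,y)\le cR).$$

In particular, Neumann solutions have modulus of continuity $O(\omega)$ on $\overline\Omega$. So do their traces, which are the solutions of the fractional $p$-Laplace equations of [CGKS].

**Theorem 2 (every new entry is optimal).** Let $1<p<\infty$, $0<\tau\le1$, $\tau\le\lambda<p'$ and $A>0$ be arbitrary, and put $\Theta=p-\lambda(p-1)$. Then there are

* a domain $\Omega$ satisfying (H0)–(H2) and $(D_\tau)$,
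* a bounded function $f$ on $\partial\Omega$, so that $f\,d\nu$ satisfies $(M_\lambda)$,
* a continuous solution $u$ of the Neumann problem with datum $f$, and
* points $\xi_n\ne\xi_n'$ in $\partial\Omega$ with $r_n=d(\xi_n,\xi_n')\to0$,

such that, for some $c>0$,
$$|u(\xi_n)-u(\xi_n')|\ge c\,\omega(r_n).$$
If $\lambda>\tau$, then $f$ can be taken Lipschitz.

Since $A$ is arbitrary, even the dependence of $A$ on the space in Theorem 1 cannot be removed. The examples are weighted metric graphs with signed data. I do not claim optimality within smaller classes, such as Euclidean domains.

As a simple complement, we weaken the sign condition in the converse part of the theorem of [CGKS].

**Proposition 3.** Let $u$ be a $\lambda$-Hölder solution of (1) in $B(x_0,4R)$. Suppose that one of $\sigma^+,\sigma^-$ satisfies the bound in $(M_\lambda)$ on balls contained in $B(x_0,4R)$. Then $|\sigma|$ satisfies it, with another constant, for $x\in B(x_0,R)$ and $r\le R$.

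Theorem 1 uses harmonic replacement, as does [CGKS], but for $p\neq 2$ it iterates over increasingly separated scales. For $p=2$ it uses the classical telescoping argument of Schauder theory (see [W]). The main new idea is the construction for $p\ne2$ in Sections 4 and 5.

We use the following standard facts from [BB, KS]:

* Lipschitz functions are dense in $N^{1,p}(X)$, and quasi-every point is a Lebesgue point of a given Sobolev function.
* $\|w\|_B\le Cr\|\nabla w\|_B$ for $w\in N_0^{1,p}(B)$ when $B$ has radius $r\le R_0$, and the Dirichlet problem in such a ball is solvable.
* $p$-harmonic functions are continuous and satisfy the Caccioppoli and local supremum estimates.

## 2. Proofs of Theorem 1 and Proposition 3

**Lemma 4.** Let $u$ solve (1) in $B=B(x,\rho)$, where $\rho\le R_0$. Let $v$ be $p$-harmonic in $B$ with $w=u-v\in N_0^{1,p}(B)$. Then
$$E_w(x,\rho)\le C(M\rho^\lambda)^\theta E_u(x,\rho)^{1-\theta}.$$

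*Proof.* We first prove a simple form of the Adams inequality (cf. [M2]). Extend $w$ by zero. Telescoping and the Poincaré inequalities give, for $|\sigma|$-a.e. $z\in B$,
$$|w(z)|\le C\sum_{i\ge0}r_i\|\nabla w\|_{B(z,r_i)},\qquad r_i=2^{-i}C'\rho .$$
By Fubini's theorem, doubling and $(M_\lambda)$,
$$\int\|\nabla w\|^p_{B(z,r_i)}\,d|\sigma|(z)\le CM^{p-1}r_i^\alpha\int_B|\nabla w|^p\,d\mu .$$
Apply Hölder's inequality and sum over $i$, using $1+\alpha/p>0$. This gives
$$\int_B|w|\,d|\sigma|\le C(M\rho^{\lambda-1})^{p-1}\mu(B)\|\nabla w\|_B .$$
Testing the equations for $u$ and $v$ with $w$, we obtain
$$I:=\frac1{\mu(B)}\int_B(|\nabla u|+|\nabla v|)^{p-2}|\nabla w|^2\,d\mu\le C(M\rho^{\lambda-1})^{p-1}\|\nabla w\|_B .$$
If $p\ge2$, then $\|\nabla w\|_B^p\le I$. If $p<2$, Hölder's inequality and $\|\nabla v\|_B\le\|\nabla u\|_B$ give $\|\nabla w\|_B^2\le CI\|\nabla u\|_B^{2-p}$. The claim follows in both cases. ∎

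*Proof of Theorem 1.* Fix $x\in B(x_0,R)$ and drop it from the notation. We may assume $K>0$.

If $v$ is $p$-harmonic in $B(x,\rho)$, then
$$E_v(r)\le C(r/\rho)^\tau E_v(\rho),\qquad r\le\rho .\tag{2}$$
Indeed, for $2r\le c\rho$ we have
$$E_v(r)\le C\operatorname*{osc}_{B(x,2r)}v\le C(r/\rho)^\tau\operatorname*{osc}_{B(x,c\rho)}v\le C(r/\rho)^\tau E_v(\rho).$$
The three steps use Caccioppoli's inequality, $(D_\tau)$, and the supremum estimate with the Poincaré inequality. For larger $r$, (2) follows from doubling.

Choose $Q>0$ with $\mu(B(x,\rho))\le C(\rho/r)^Q\mu(B(x,r))$. By (2) and Lemma 4, for $r\le\rho\le R$,
$$E_u(r)\le C(r/\rho)^\tau\Big[E_u(\rho)+(\rho/r)^{Q/p}(M\rho^\lambda)^\theta E_u(\rho)^{1-\theta}\Big].$$
Put $N=Q/(p\theta)$. The last term in the bracket is at most $E_u(\rho)+(\rho/r)^NM\rho^\lambda$.

Define $H(s)=e^{\tau s}E_u(Re^{-s})/(C'K)$, with $C'\geq 1$ chosen so that $H(0)\le1$. Then, for some $C_1\ge1$,
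$$H(s+h)\le C_1\big[H(s)+e^{Nh-(\lambda-\tau)s}\big],\qquad s,h\ge0.\tag{3}$$

*Case $\lambda<\tau$.* Fix $h$ with $C_1e^{-(\tau-\lambda)h}\le\frac12$. Iterating (3) gives $H(s)\le Ce^{(\tau-\lambda)s}$.

*Case $\lambda=\tau$.* Put $s_n=n(n+1)/2$ and $D=2C_1e^N$. By induction, for $s\in[s_{n-1},s_n]$,
$$H(s)\le C_1(D^{n-1}+e^{Nn})\le D^n .$$
Since $n\le1+\sqrt{2s}$, we get $H(s)\le Ce^{A\sqrt s}$.

*Case $\lambda>\tau$.* Put $s_n=(1+(\lambda-\tau)/N)^n$. By (3), $H\le C$ on $[0,1]$, and $H\le C_1(H(s_n)+1)$ on $[s_n,s_{n+1}]$. Hence $H\le C(2C_1)^n$ on the latter interval. This gives $H(s)\le C(1+s)^A$.

*Improvement for $p=2$.* Let $r_i=2^{-i}R$, and let $v_i$ be the harmonic replacement of $u$ in $B(x,r_i)$. The difference $v_i-v_{i-1}$ is harmonic in $B(x,r_i)$, and Lemma 4 gives $E_{v_i-v_{i-1}}(r_i)\le CMr_i^\lambda$. On $B(x,r_k)$ write
$$u=v_0+\sum_{i=1}^k(v_i-v_{i-1})+(u-v_k).$$
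By (2) and Lemma 4,
$$E_u(r_k)\le CK\,2^{-k\tau}\sum_{i=0}^k2^{i(\tau-\lambda)}.$$
This is the first row of the table. Doubling handles the intermediate radii.

In every case $\sum_{i\ge0}\omega(2^{-i}s)\le C\omega(s)$. The pointwise estimate therefore follows from the energy estimate by telescoping the Poincaré inequality at Lebesgue points. ∎

*Proof of Proposition 3.* Replacing $u$ by $-u$ if necessary, assume the bound for $\sigma^-$. Let $B=B(x,r)$. Take a Lipschitz cutoff $0\le\chi\le1$, equal to $1$ on $B$ and supported in $2B$, with $|\nabla\chi|\le C/r$.

Testing with $\chi^p(\sup_{2B}u-u)$ and using Young's inequality gives
$$\int\chi^p|\nabla u|^p\,d\mu\le Cr^{(\lambda-1)p}\mu(B)+Cr^\lambda\sigma^-(2B)\le Cr^{(\lambda-1)p}\mu(B).$$
Testing with $\chi^p$ and using Hölder's inequality then gives
$$\sigma^+(B)\le\sigma^-(2B)+\frac Cr\int\chi^{p-1}|\nabla u|^{p-1}\,d\mu\le Cr^\alpha\mu(B).\qquad∎$$

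## 3. From networks to domains

This section reduces Theorem 2 to a discrete problem. Put $J(t)=|t|^{p-2}t$.

A *chain* is a graph $G=\bigcup_{j\ge0}G_j$ with the following properties.

* The *cells* $G_j$ are connected, edge-disjoint graphs of uniformly bounded size.
* $G_j$ contains disjoint nonempty vertex sets $S_j$ (its inputs) and $S_{j+1}$ (its outputs).
* $G_j\cap G_{j+1}=S_{j+1}$, and nonconsecutive cells are disjoint.
* The edges of $G_j$ have conductances $c_e\approx\gamma^j$, for a fixed $\gamma\in(0,1)$.

Vertices of $G_j\setminus S_{j+1}$ have *level* $j$. Put $G_{\ge j}=\bigcup_{i\ge j}G_i$ and
$$\mathcal Lv(z)=\sum_{z'\sim z}c_{zz'}J(v(z)-v(z')).$$
Write $dv$ for the difference of $v$ along an oriented edge. Since $\sum c_e<\infty$, all bounded $v,\varphi$ satisfy
$$\sum_ec_eJ(dv)\,d\varphi=\sum_z\varphi(z)\mathcal Lv(z).\tag{4}$$

Call $v$ *harmonic on $G_{\ge j}$* if it is bounded and $\mathcal Lv=0$ on $G_{\ge j}\setminus S_j$. Any data on $S_j$ have a harmonic extension: minimize $\sum c_e|dv|^p$, using truncation and compactness.

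If $v,\tilde v$ are harmonic and $v\le\tilde v$ on $S_j$, then testing with $(v-\tilde v)_+$ shows $v\le\tilde v$ everywhere. Consequently the extension is unique, it is $1$-Lipschitz in the data for the supremum norm, and it commutes with $v\mapsto sv+t$ for $s,t\in\mathbb R$. Also $\operatorname{osc}_{G_{\ge j}}v=\operatorname{osc}_{S_j}v$.

**Lemma 5.** Let $G$ be a chain, $0<\Theta<p$ and $0<\tau\le1$. Let $\ell_j>0$ satisfy $0<c\le\ell_{j+1}/\ell_j\le\frac12$, and put $\nu_j=\gamma^j\ell_j^{p-\Theta}$. Assume that
$$\operatorname*{osc}_{G_{\ge k}}v\le C(\ell_k/\ell_j)^\tau\operatorname*{osc}_{G_{\ge j}}v\quad\text{for all }k\ge j\text{ and all }v\text{ harmonic on }G_{\ge j}.\tag{5}$$
Then there is a domain $\Omega\supset G$ satisfying (H0)–(H2) and $(D_\tau)$, with the following properties.

**(i)** $\partial\Omega$ is the disjoint union of a point $o$ and nonempty sets $Z_z$, one for each vertex $z$ of $G$. If $z$ has level $j$, then $\operatorname{dist}(Z_z,\partial\Omega\setminus Z_z)\ge\ell_j$. The union of the sets $Z_z$ of level $j$ has diameter at most $C\ell_j$.

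**(ii)** Let $u$ be a function on the vertices of $G$ with a finite limit as the level tends to infinity. Suppose that the numbers $f_z=\mathcal Lu(z)/\nu_j$, where $j$ is the level of $z$, are bounded. Then $u$ extends to a continuous solution of the Neumann problem with $f=f_z$ on $Z_z$ and $f(o)=0$. Moreover,
$$|u-u(z)|\le C\big(|f_z|\ell_j^{p-\Theta}\big)^{1/(p-1)}\quad\text{on }Z_z .$$

*Proof.* **Construction.** Give each edge $e$ of $G_j$ length $\ell_j$ and mass $c_e\ell_j^p$. At each vertex $z$ of level $j$ attach a rooted binary tree $T_z$. Its $2^i$ edges of generation $i\ge1$ have length $\ell(e)=2^{-i}\ell_j$ and mass $2^{-i}\nu_j\ell(e)^\Theta$. (Weighted trees of this kind are studied in [BBGS].)

Let $\Omega$ be the resulting metric graph with its path metric. Let $\mu$ spread the mass of each edge uniformly along it. The completion $X$ is compact. It adds to $\Omega$ the end $o$ of $G$ and the sets $Z_z$ of ends of the trees $T_z$.

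Put $\mu(\partial\Omega)=0$ and $\nu(\{o\})=0$. On $Z_z$, let $\nu$ be the uniform Cantor measure of mass $\nu_j$. The Cheeger gradient is the derivative along edges. Property (i) is immediate.

Degrees are bounded, and adjacent edges have comparable lengths and masses. For $x$ in an edge $e$ we have $\delta(x):=\operatorname{dist}(x,\partial\Omega)\approx\ell(e)$.

**Pieces.** A *piece* $P$ is a set of one of two kinds.

* The closure $X_j$ of $G_{\ge j}$ together with its trees. Its size is $s(P)=\ell_j$, its top vertices are $S_j$, and its top edges are those of $G_j$.
* The closed subtree below a vertex of generation $i\ge0$ in a tree of level $j$. Its size is $2^{-i}\ell_j$, its top vertex is its root, and its top edges are its two edges at the root.

Every edge $e$ is a top edge of exactly one piece $P_e$. Summing geometric series gives
$$\operatorname{diam}P\approx s(P),\qquad\mu(P_e)\approx\mu(e),\qquad\nu(P)\approx s(P)^{-\Theta}\mu(P).$$
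A path can leave $P$ only through a top vertex. Hence
$$B(\xi,cs(P))\subset P\subset B(\xi,Cs(P))\quad\text{for }\xi\in P\cap\partial\Omega .\tag{6}$$
The pieces containing a given $\xi\in\partial\Omega$ form a nested sequence. Consecutive ones have comparable sizes and masses, and the size at least halves every two steps.

**Doubling and (H2).** The preceding facts give the codimension condition, and doubling for balls centred on $\partial\Omega$. Each piece contains two boundary points at distance $\approx s(P)$, so $\partial\Omega$ is uniformly perfect.

Now let $x$ lie in an edge $e$.

* If $r\le c\delta(x)$, then $B(x,r)$ is an interval or a star, of mass $\approx r\mu(e)/\ell(e)$.
* If $r\approx\delta(x)$, its mass is $\approx\mu(e)$, by (6) for $P_e$.
* If $r\ge2\delta(x)$, it lies between $B(\xi,r/2)$ and $B(\xi,2r)$, where $\xi$ is a nearest boundary point.

Thus $\mu$ is doubling.

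**The John and Poincaré conditions.** Join $x\in P\cap\Omega$ to a fixed top vertex $z_P$ as follows. Go up the tree containing $x$, if there is one. Then cross the cells in decreasing order, by a simple path in each.

This path uses an edge $e$ only if $x\in P_e$. Its length up to and including $e$ is at most $C\ell(e)$. Taking $P=X$ proves (H0).

If $g$ is an upper gradient of $w$, the same paths give
$$\int_P|w-w(z_P)|\,d\mu\le\sum_{e\subset P}\mu(P_e)\int_eg\,ds\le Cs(P)\int_Pg\,d\mu .$$
A ball $B(x,r)$ with $r\ge c\delta(x)$ lies in a piece contained in $B(x,Cr)$. Smaller balls are intervals or stars with comparable densities, on which $\operatorname{osc}w\le\int g\,ds$. So $X$ supports even a $1$-Poincaré inequality. So does $\Omega$, since only paths in $\Omega$ were used.

**Proof of $(D_\tau)$.** Let $v$ be $p$-harmonic in a ball. It is affine on each edge segment in that ball. It is also constant on each closed subtree $P$ in the ball, as one sees by testing with $(v-v(z_P))\mathbf 1_P$. Hence, if the ball contains $X_j$, then $v$ is harmonic on $G_{\ge j}$.

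Suppose first that the centre is $\xi\in\partial\Omega$. We may assume $r\le cR$. Choose pieces with
$$B(\xi,r)\subset P'\subset P\subset B(\xi,R),\qquad s(P')\approx r,\quad s(P)\approx R .$$
If $P'$ is a subtree, then $v$ is constant on it. Otherwise $P'=X_k$ and $P=X_j$, and (5) applies.

Now let the centre be $x\in\Omega$. If $r\le R\le\delta(x)$, the estimate holds with exponent $1$, because $v$ is affine on each leg of the interval or star $B(x,cR)$. If $\delta(x)\le r\le R$, we may assume $r\le R/4$ and use
$$B(x,r)\subset B(\xi,2r)\subset B(\xi,R/2)\subset B(x,R)$$
with a nearest boundary point $\xi$. If $r<\delta(x)<R$, combine these two estimates.

**Proof of (ii).** Extend $u$ affinely to the edges of $G$. On an edge $e$ of $T_z$, oriented away from the root, prescribe
$$J(u')=f_z\,\ell(e)^{1-\Theta}.$$
The increment along $e$ has modulus $(|f_z|\ell(e)^{p-\Theta})^{1/(p-1)}$. Summing over generations gives the stated bound on $Z_z$, continuity on $X$, and $\int_{T_z}|u'|^p\,d\mu\le C\nu_j$. The energy on $G$ is $\sum c_e|du|^p<\infty$.

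To see that $u\in N^{1,p}(X)$, replace $u$ by $u(o)$ on $X_k$, interpolate affinely on $G_{k-1}$, and make it constant below each vertex of generation $k$ in the remaining trees. These Lipschitz functions converge to $u$ uniformly, and their derivatives converge in $L^p(\mu)$.

Let $\varphi$ be Lipschitz. By (4), the edges of $G$ contribute $\sum_z\varphi(z)\mathcal Lu(z)$ to the left side of (1). An edge of generation $i$ in $T_z$ contributes $2^{-i}\nu_jf_z\,d\varphi$. The contributions of $T_z$ therefore telescope to
$$\int_{Z_z}f\varphi\,d\nu-\varphi(z)\mathcal Lu(z).$$
Adding these proves (1) for Lipschitz $\varphi$. Density and the boundedness of the trace give it for all $\varphi\in N^{1,p}(X)$. ∎

### Proof of Theorem 2 for $p=2$

Let $S_j=\{z_j^+,z_j^-\}$ and $\gamma=3/5$. Join $z_j^\pm$ to $z_{j+1}^\pm$ with conductance $3\gamma^j$, and to $z_{j+1}^\mp$ with conductance $\gamma^j$.

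Write a harmonic function as $v(z_j^\pm)=x_j\pm y_j$. Then $\gamma^j(x_{j+1}-x_j)$ is constant, so boundedness forces $x_j$ to be constant. Also
$$\gamma y_{j+1}-2(1+\gamma)y_j+y_{j-1}=0 .$$
The characteristic roots are $1/3$ and $5$, so $y_j$ is a multiple of $3^{-j}$. Thus (5) holds with $\ell_j=3^{-j/\tau}$.

If $\lambda>\tau$, take $u(z_j^\pm)=\pm3^{-j}$. Then $\mathcal Lu=0$ off $S_0$, and $f$ is Lipschitz.

If $\lambda=\tau$, take $u(z_j^\pm)=\pm j3^{-j}$. Then $|\mathcal Lu(z_j^\pm)|\le C\gamma^j3^{-j}=C\nu_j$, so $f$ is bounded.

In both cases, Lemma 5 gives the required lower bound at points of $Z_{z_j^+}$ and $Z_{z_j^-}$ for large $j$. ∎

## 4. A nonlinear network

From now on $p\ne2$. We build a chain in which a harmonic function has two components $(x,y)$ at each level. Along a long block of *amplifier* cells, a small ratio $y/x$ grows exponentially. Nevertheless, up to a constant, no harmonic function decays more slowly than the one with $y=0$. This combination is impossible for a linear equation.

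Each block ends with a *reset* cell, which sends $(x,y)$ to a multiple of $(y,0)$. Harmonic functions become constant after two resets. An exponentially small source in each block, however, keeps a solution alive through all of them.

### 4.1 The ideal amplifier

The *$p$-mean* of $t_1,\dots,t_n$ with weights $w_i>0$ is the unique $m$ with $\sum w_iJ(m-t_i)=0$. It is $1$-Lipschitz for the supremum norm and commutes with affine maps of $\mathbb R$. The $p$-mean of $t_1,t_2$ with weights $(1-s)^{p-1},s^{p-1}$ is $(1-s)t_1+st_2$.

We describe a finite directed graph with inputs $z^+,z^-,z^0$. The *ideal value* at any other vertex is the weighted $p$-mean of the values at its predecessors. The *state* of a triple of values $(v^+,v^-,v^0)$ is
$$(x,y)=\Big(\frac{v^++v^-}2-v^0,\ \frac{v^+-v^-}2\Big).$$
After subtracting a constant, the input values are $(x+y,\,x-y,\,0)$.

Any linear form $k_1x+k_2y$ with $|k_2|<k_1<1$ is produced by a gadget with two vertices. Put $s_\pm=(k_1\pm k_2)/2$.

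* A vertex of depth 1, with predecessors $z^0$ and $z^+$, has ideal value $\frac{s_+}{1-s_-}(x+y)$.
* A vertex of depth 2, whose predecessors are that vertex and $z^-$, has ideal value $s_+(x+y)+s_-(x-y)=k_1x+k_2y$.

The *mirror* gadget, with $z^+$ and $z^-$ interchanged, produces $k_1x-k_2y$.

Choose $\{\beta_0,\beta_1\}=\{\frac18,\frac1{16}\}$ so that $\beta_1^{p-2}>\beta_0^{p-2}$. This is possible because $p\ne2$. Put
$$b=\frac14\cdot\frac{\beta_1^{p-2}}{\beta_0^{p-2}+\beta_1^{p-2}}\in\Big(\frac18,\frac14\Big),\qquad\zeta=\frac{\operatorname{sign}(p-2)}{16},$$
and fix $a\in(\frac18,b)$.

Take one gadget and one mirror gadget for each of the six forms
$$(\tfrac12\pm\beta_0)x,\qquad(\tfrac12\pm\beta_1)x+\tfrac y4,\qquad(\tfrac12-a+\zeta)x+\tfrac y8,\qquad(\tfrac12-a-\zeta)x .$$
Add three outputs of depth 3, each with four predecessors of weight $1$:

* output $+$ uses the first four forms;
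* output $-$ uses their mirrors;
* output $0$ uses the last two forms and their mirrors.

This graph is the *amplifier*. It has a weight-preserving involution $\iota$ that interchanges $+$ and $-$ and fixes the input and output labelled $0$. Let $F=(F^1,F^2)$ map the input state to the ideal output state.

**Lemma 6.**

(i) At the state $(1,0)$, the ideal values at the two ends of each edge are different.

(ii) $F(1,t)=(a,bt)+o(t)$ as $t\to0$.

(iii) There is $\Lambda\ge1$ such that the norm $\mathsf N(x,y)=\max\{|x|,|y|/\Lambda\}$ satisfies $\mathsf N(F(x,y))<a\,\mathsf N(x,y)$ whenever $y\ne0$.

*Proof.* (i) In a gadget, each vertex is a strict convex combination of two distinct values. The outputs $\pm$ equal $\frac12$, and their predecessors equal $\frac12\pm\beta_0$ and $\frac12\pm\beta_1$. The output $0$ equals $\frac12-a$, and its predecessors equal $\frac12-a\pm\zeta$.

(ii) Let $\psi(s,t)=J(s+t)+J(s-t)$. It is odd and strictly increasing in $s$, and even in $t$. Define $g(x,y)$ and $h(x,y)$ by
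$$\psi(g,\beta_0x)+\psi(g-\tfrac y4,\beta_1x)=0,\qquad\psi(h-\zeta x,\tfrac y8)+2J(h+\zeta x)=0.\tag{7}$$
Then $g$ is odd in $y$ and $h$ is even in $y$. The ideal outputs are $\frac x2\pm g$ and $(\frac12-a)x+h$. Hence
$$F=(ax-h,\ g).$$
Both $g$ and $h$ vanish at $(1,0)$. They are smooth near that point by the implicit function theorem. Differentiating gives $g_y(1,0)=b$ and $h_y(1,0)=0$.

(iii) For $s,t>0$ with $t\ne s$, the derivative
$$\partial_t\psi=(p-1)\big(|s+t|^{p-2}-|s-t|^{p-2}\big)$$
has the sign of $p-2$. By the choice of the sign of $\zeta$, it follows that $\psi(\zeta,t)>2J(\zeta)$ for all $t\ne0$.

So for $x=1$ and $y\ne0$, the left side of the second equation in (7) is negative at $h=0$. It is positive at $h=|\zeta|$. Therefore $0<h(1,y)<\frac1{16}<a$. By homogeneity, $|F^1(x,y)|<a|x|$ when $xy\ne0$. Also $F^1(0,y)=0$.

Finally, $g$ is the $p$-mean of $\pm\beta_0x$ and $\frac y4\pm\beta_1x$, so $|g-\frac y8|\le\frac{|x|}8$. Choose $\Lambda\geq1$ with $(1+\Lambda^{-1})/8<a$. Then $|g|/\Lambda<a\,\mathsf N(x,y)$. ∎

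### 4.2 The chain

Let $(m_n)_{n\ge1}$ be positive integers tending to infinity. Put $j_1=0$ and $j_{n+1}=j_n+m_n+2$. Let $S_j=\{z_j^+,z_j^-,z_j^0\}$, and let $\kappa\in(0,1)$ be small.

* For $j_n\le j\le j_n+m_n$, the cell $G_j$ is an amplifier. An edge of weight $w$ entering a vertex of depth $i$ has conductance $w\kappa^{3j+i}$.
* For $j=j_{n+1}-1$, the cell $G_j$ is a *reset*. It consists of the five edges
$$z_j^+z_{j+1}^+,\quad z_j^+z_{j+1}^-,\quad z_j^-z_{j+1}^0,\quad z_j^0z_j^+,\quad z_j^0z_j^-,$$
each of conductance $\kappa^{3j+1}$.

Forgetting the directions, we obtain a chain with $\gamma=\kappa^3$.

Call $j$ *regular* if both $G_j$ and $G_{j+1}$ are amplifiers. Each block $j_n\le j<j_{n+1}$ has $m_n$ regular indices followed by two *exceptional* ones.

Let $F_j=(F_j^1,F_j^2)$ map the state at $S_j$ of a harmonic function on $G_{\ge j}$ to its state at $S_{j+1}$. The maps $F_j$ are uniformly Lipschitz, and $F_j(sx,sy)=sF_j(x,y)$ for $s\in\mathbb R$.

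**Lemma 7.** If $G_j$ is an amplifier, then $F_j^2(x,0)=0$. If $G_j$ is a reset, then $F_j(x,y)=(d_jy,0)$ for some number $d_j$. Consequently, every harmonic function on a tail of $G$ is constant beyond the second reset in that tail.

*Proof.* Let $G_j$ be an amplifier, let $G_k$ be the next reset, and let $v$ be harmonic on $G_{\ge j}$. Define its reflection by
$$v^*=v\circ\iota\ \text{ on }G_j\cup\dots\cup G_{k-1},\qquad v^*=v(z_k^+)+v(z_k^-)-v\ \text{ on }G_{\ge k+1}.$$
The second formula is also valid at $z_k^\pm$, which are the only outside neighbours of $G_{\ge k+1}$.

Let $I^\pm$ be the part of $\mathcal Lv(z_k^\pm)$ that comes from edges to $S_{k+1}$. Summing $\mathcal Lv=0$ over $G_{\ge k+1}$ gives $I^++I^-=0$. Passing to $v^*$ replaces $I^\pm$ by $-I^\pm=I^\mp$. Hence $v^*$ is harmonic. If $y=0$ at $S_j$, uniqueness gives $v=v^*$, and so $y=0$ at $S_{j+1}$.

Now let $G_j$ be a reset. Reflect $v$ on $G_{\ge j+1}$ as above, and keep its values on $S_j$. The result is harmonic on $G_{\ge j}$, because $z_{j+1}^+$ and $z_{j+1}^-$ are attached to $S_j$ in the same way. By uniqueness, $y=0$ at $S_{j+1}$.

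The values on $G_{\ge j+1}$ depend only on $v(z_j^+)$ and $v(z_j^-)$. Homogeneity therefore gives $F_j^1(x,y)=d_jy$. ∎

**Lemma 8.** As $\kappa\to0$, the following hold uniformly in $j$ and in the sequence $(m_n)$.

(i) For amplifiers, $F_j\to F$ uniformly on bounded sets. For resets, $d_j\to2$.

(ii) For regular $j$, uniformly in $|t|\le1$,
$$F_j(1,t)-F_j(1,0)=F(1,t)-F(1,0)+o(1)\,t .$$

*Proof.* (i) Let $v$ be harmonic on $G_{\ge j}$, with data in a fixed bounded set. By the maximum principle, $v$ is uniformly bounded.

Let $z$ be a non-input vertex of $G_j$, with predecessors $z_i$. In a reset, each output has a single predecessor. Every other edge at $z$ carries at least one more factor $\kappa$ than the incoming edges. So $\mathcal Lv(z)=0$ gives
$$\sum_iw_iJ(v(z)-v(z_i))=O(\kappa).$$
By strict monotonicity and compactness, $v(z)$ is within $o(1)$ of the $p$-mean of the $v(z_i)$. By induction on the depth, $v$ is within $o(1)$ of its ideal values on all of $G_j$. This proves (i).

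(ii) Let $v_t$ be harmonic with data $(1+t,1-t,0)$, and let $\bar v_t$ denote the corresponding ideal values. For $t\ne0$ put $W=(v_t-v_0)/t$. By comparison, $|W|\le1$ on $G_{\ge j}$.

Let $(\kappa,t)\to(0,0)$. By the proof of (i), both $v_t$ and $v_0$ tend to $\bar v_0$ on $G_j\cup G_{j+1}$. Both cells are amplifiers, so by Lemma 6(i) all edge differences of $\bar v_0$ there are nonzero. In particular, $J$ is $C^1$ near each of them.

Subtract the equations for $v_t$ and $v_0$ at a non-input vertex $z$ of $G_j$, and divide by $t$. The mean value theorem gives
$$\sum_iw_iJ'\big(\bar v_0(z)-\bar v_0(z_i)\big)\big(W(z)-W(z_i)\big)=o(1).$$
The coefficients are fixed positive numbers. The function $\partial_t\bar v_t|_{t=0}$ satisfies the same equations with right side $0$, and it has the same inputs as $W$. Induction on the depth gives $W\to\partial_t\bar v_t|_{t=0}$ on $G_j$.

Thus, given $\varepsilon>0$, there is $t_0>0$ such that the error in (ii) is at most $\varepsilon|t|$ for $|t|\le t_0$ and all small $\kappa$. For $t_0\le|t|\le1$, the same bound follows from (i). ∎

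For regular $j$, put
$$a_j=F_j^1(1,0),\qquad\Psi_j(t)=F_j^2(1,t)/F_j^1(1,t).$$

**Lemma 9.** There are $\kappa\in(0,1)$, $\eta\in(0,\frac12]$, $q>1$ and a function $V(x,y)\approx|x|+|y|$ with the following properties. They, and all constants in this lemma, depend only on $p$.

(i) For regular $j$ and $0<|t|\le\eta$,
$$a_j,\ F_j^1(1,t)\in[\tfrac18,\tfrac14],\qquad\Big|\log\frac{F_j^1(1,t)}{a_j}\Big|\le C|t|,\qquad q\le\frac{\Psi_j(t)}t\le2 .$$

(ii) For every amplifier, $c\le F_j^2(1,\eta)\le C$. For every reset, $1\le d_j\le3$.

(iii) For regular $j$ and all $(x,y)$, we have $V(F_j(x,y))\le a_jV(x,y)$.

*Proof.* We have $1<b/a<2$. Fix $q\in(1,b/a)$. By Lemmas 6(ii), 7 and 8, we can fix $\eta$ so that (i) and (ii) hold for all sufficiently small $\kappa$.

By Lemma 6(iii) and compactness, there is $\varepsilon>0$ such that
$$\mathsf N(F(x,y))\le ae^{-2\varepsilon}\mathsf N(x,y)\quad\text{when }|y|\ge\eta|x| .$$
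Define
$$V(x,y)=\mathsf N(x,y)\exp\big(-\varepsilon\min\{1,|y/x|\}\big),$$
where the minimum is $1$ if $x=0$.

If $|y|\ge\eta|x|$ and $\kappa$ is small, Lemma 8(i) gives
$$V(F_j(x,y))\le\mathsf N(F_j(x,y))\le a_je^{-\varepsilon}\mathsf N(x,y)\le a_jV(x,y).$$

By homogeneity, it remains to consider $(1,t)$ with $|t|\le\eta$. Since $F^1(1,t)\le F^1(1,0)$, Lemma 8(ii) gives, for small $\kappa$,
$$F_j^1(1,t)\le a_je^{\varepsilon(q-1)|t|}.$$
Also $q|t|\le|\Psi_j(t)|\le1$. Therefore
$$V(F_j(1,t))=F_j^1(1,t)\,e^{-\varepsilon|\Psi_j(t)|}\le a_je^{-\varepsilon|t|}=a_jV(1,t).\qquad∎$$

## 5. Proof of Theorem 2 for $p\ne2$

Fix $\kappa,\eta,q$ as in Lemma 9. They do not depend on the block lengths $m_n$, which we choose in Step 4.

**Step 1: crossing one block.** For regular $j$, the map $\Psi_j$ is continuous on $[0,\eta]$, with $\Psi_j(0)=0$ and $\Psi_j(t)\ge qt$. Start from $t_{j_n+m_n}=\eta$ and work backwards. The intermediate value theorem gives numbers $t_j$ with
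$$0<t_j\le t_{j+1}/q,\qquad\Psi_j(t_j)=t_{j+1}\qquad(j_n\le j<j_n+m_n).$$
Put $s_n=t_{j_n}$. Then $s_n\le q^{-m_n}$, and the sum of the $t_j$ over the block is at most $C$.

Consider the harmonic function with state $(1,s_n)$ at $S_{j_n}$. Its state at $S_{j_n+m_n}$ is $(1,\eta)\prod_jF_j^1(1,t_j)$. By Lemma 7 and Lemma 9(i),(ii), its state at $S_{j_{n+1}}$ is $(\chi_n,0)$, where
$$c_*\le\frac{\chi_n}{\prod_{j=j_n}^{j_n+m_n-1}a_j}\le C_* .\tag{8}$$
The constants $c_*,C_*>0$ depend only on $p$.

**Step 2: the metric.** Let $\Gamma\geq 2$ be a large parameter, with $\Gamma\ge C_*/c_*$ and $\varepsilon_*:=(c_*/\Gamma)^{1/2}\le\frac18$. For exceptional $j$, *define* $a_j=\varepsilon_*$. Put
$$\ell_j=\Big(\prod_{i<j}a_i\Big)^{1/\tau}.$$
Then $\varepsilon_*^{1/\tau}\le\ell_{j+1}/\ell_j\le\frac14$, and (8) gives
$$\Gamma\le\chi_n\,(\ell_{j_n}/\ell_{j_{n+1}})^\tau\le\Gamma^2.\tag{9}$$
From now on, unspecified constants may depend on $\Gamma$, but not on $n$.

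We verify (5). Let $v$ be harmonic on $G_{\ge j}$, with states $(x_i,y_i)$. Then $\operatorname{osc}_{G_{\ge i}}v\approx V(x_i,y_i)$. Consider the quantity $V(x_i,y_i)/\ell_i^\tau$.

* It does not increase at a regular step, by Lemma 9(iii).
* It grows by a factor at most $C/\varepsilon_*$ at an exceptional step, by the maximum principle.
* It vanishes after the second reset, by Lemma 7. By then at most four exceptional steps have occurred.

This proves (5). Lemma 5 now provides a domain satisfying (H0)–(H2) and $(D_\tau)$, with $\nu_j=\gamma^j\ell_j^{\lambda(p-1)}$.

**Step 3: the solution.** Put $U_1=1$ and $U_{n+1}=\chi_nU_n$. By (9),
$$\Gamma^{n-1}\ell_{j_n}^\tau\le U_n\le\Gamma^{2n}\ell_{j_n}^\tau .\tag{10}$$

Let $v_1$ be harmonic on $G$ with data $(1+s_1,1-s_1,0)$. Inductively, $v_{n-1}$ has state $(U_n,0)$ at $S_{j_n}$. Add $\pm s_nU_n$ to its values at $z_{j_n}^\pm$, keep its value at $z_{j_n}^0$, and let $v_n$ be the harmonic extension of these data to $G_{\ge j_n}$. Then $v_n$ has state $U_n(1,s_n)$ at $S_{j_n}$, and hence state $(U_{n+1},0)$ at $S_{j_{n+1}}$. By comparison,
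$$\operatorname{osc}v_n\le2U_n,\qquad|v_n-v_{n-1}|\le s_nU_n\quad\text{on }G_{\ge j_n}.$$

Define $u=v_n$ on the vertices of levels $j_n\le j<j_{n+1}$. By (8), $\chi_n\le C_*4^{-m_n}\to0$. So $\sum U_n<\infty$, and $u$ has a finite limit at infinity.

We have $\mathcal Lu=0$ except on $S_0$ and on the sets $S_{j_n-1}\cup S_{j_n}$ with $n\ge2$. Let $z$ belong to one of the latter sets. Then $\mathcal Lv_{n-1}(z)=0$, and $|u-v_{n-1}|\le s_nU_n$ at $z$ and at its neighbours. Moreover, (5) and (9) give
$$\operatorname*{osc}_{G_{\ge j_n-2}}v_{n-1}\le CU_n .$$
The function $J$ is homogeneous of degree $p-1$ and $\theta$-Hölder on bounded sets. It follows that
$$|\mathcal Lu(z)|\le C\gamma^{j_n}U_n^{p-1}s_n^\theta .$$
By (10),
$$|f_z|\le C\,\ell_{j_n}^{-(\lambda-\tau)(p-1)}\,\Gamma^{2n(p-1)}\,q^{-\theta m_n}.\tag{11}$$
Step 4 will make this bounded, so that Lemma 5(ii) applies.

Take $\xi_n\in Z_{z^+_{j_n+1}}$ and $\xi_n'\in Z_{z^0_{j_n+1}}$. Then $r_n=d(\xi_n,\xi_n')\approx\ell_{j_n}$. Since $\mathcal Lu=0$ on $S_{j_n+1}$, the values of $u$ at $\xi_n,\xi_n'$ equal its values at the corresponding vertices. Lemma 9(i) and (10) give
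$$|u(\xi_n)-u(\xi_n')|\ge U_n/8\ge c\,\Gamma^nr_n^\tau .\tag{12}$$

**Step 4: the block lengths.** Both choices below satisfy $n=o(j_n)$. Since $\ell_{j_n}^\tau\ge8^{-j_n}\varepsilon_*^{2n}$ and $\log8<3$, for large $n$ we then have
$$\log(1/\ell_{j_n})\le3j_n/\tau,\qquad L_n:=\log(e/r_n)\le3j_n/\tau .\tag{13}$$

*Case $\lambda=\tau$.* Take
$$m_n=Dn,\qquad D=\Big\lceil\frac{2(p-1)\log\Gamma}{\theta\log q}\Big\rceil .$$
By (11), $f$ is bounded. For large $n$ we have $j_n\le Dn^2$, so (13) gives
$$n\log\Gamma\ge\log\Gamma\,\sqrt{\frac{\tau L_n}{3D}}\ge c(p,\tau)\sqrt{\log\Gamma}\,\sqrt{L_n}.$$
Choose $\Gamma$ so large that $c(p,\tau)\sqrt{\log\Gamma}\ge A$. Then (12) yields
$$|u(\xi_n)-u(\xi_n')|\ge c\,r_n^\tau e^{A\sqrt{L_n}} .$$

*Case $\lambda>\tau$.* Take $m_n=D(j_n+1)$, where $D$ is an integer, independent of $\Gamma$, with
$$D\theta\log q\ge1+3(p+1)/\tau .$$
We have $(\lambda-\tau)(p-1)<p$, and $\Gamma^{2n(p-1)}\le e^{j_n}$ for large $n$. So (11) and (13) give $|f_z|\le C\ell_j$ at every vertex of level $j$. By Lemma 5(i), $f$ is Lipschitz.

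Since $j_{n+1}+1\le(D+3)(j_n+1)$, we have $j_n\le(D+3)^n$. Choose $\Gamma\ge(D+3)^A$. Then $\Gamma^n\ge j_n^A\ge(\tau L_n/3)^A$ for large $n$, and (12) yields
$$|u(\xi_n)-u(\xi_n')|\ge c\,r_n^\tau L_n^A .$$

This completes the proof of Theorem 2. ∎
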